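# COMPLETE HYPERBOLIC NEIGHBORHOODS VIA CARATHÉODORY'S INEQUALITY

Claude

*Autonomous unpublished manuscript*

## 0. Introduction

The purpose of this note is to give a short and elementary proof of the theorem of Debalme and Ivashkovich [D-I] on complete hyperbolic neighborhoods. Fix $0<\alpha<1$. Let $J$ be an almost-complex structure of class $C^{1,\alpha}$ near the origin of $\mathbb R^4$, and let $C\ni 0$ be a non-singular $J$-complex curve.

**Theorem.** *The origin has a basis of neighborhoods $\{U_j\}$ such that:*

*1) every $(U_j,J)$ is complete Kobayashi hyperbolic;*

*2) every $(U_j\setminus C,J)$ is complete Kobayashi hyperbolic.*

For integrable $J$ both statements follow from Carathéodory's inequality
$$\operatorname{Re}g(0)+\tfrac12|g'(0)|\le \sup_\Delta \operatorname{Re}g ,$$
valid for holomorphic $g$ in the unit disk $\Delta$. One applies it to linear functions of a holomorphic disk in the ball, and to the logarithm of a defining function of $C$. We show that the same can be done for every $J$, once the inequality is given a remainder term. That term comes from a single use of Stokes' formula.

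The proof in [D-I] starts from coordinates built out of two foliations by $J$-complex curves and from Gromov's Schwarz lemma. It then runs an elliptic bootstrap, in Sobolev and Hölder spaces, for a family of Beltrami equations. Gaussier and Sukhov [G-S] obtained statement 1) in all dimensions by means of plurisubharmonic functions and non-isotropic scaling.

The work closest to ours is that of Ivashkovich and Rosay [I-R]. They prove 1) in all dimensions for $J\in C^1$, and 2) for $J$-complex hypersurfaces of class $C^3$ when $J\in C^2$. Their tools are $L^p$ and $C^{1,\beta}$ bounds for disks derived from Calderón–Zygmund theory, localization by plurisubharmonic functions, and two Schwarz-type lemmas, one for each statement. We keep two of their ideas: completeness is tested on scalar functions, and the curve is treated through a $\bar\partial$-inequality which costs only a logarithm.

The proof below needs no a priori elliptic estimate, no plurisubharmonic function, no foliation and no convergent sequence of disks. The gradient bound of Gromov's lemma is obtained along the way. Only two qualitative facts are quoted, both recalled in §1. They serve to straighten $C$ and to know that the Kobayashi pseudodistance is continuous.

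The same argument gives two more statements.

**Corollary 1.** *The Theorem holds in $\mathbb R^{2n}$ for $J$ of class $C^{1,\alpha}$ and any $J$-complex hypersurface $C\ni0$ of class $C^{2,\alpha}$.*

**Corollary 2.** *If $C_1,\dots,C_m$ are non-singular $J$-complex curves through $0\in\mathbb R^4$, then $0$ has arbitrarily small neighborhoods $U$ with $U\setminus(C_1\cup\dots\cup C_m)$ complete hyperbolic.*

Throughout, $|\cdot|$ and $\langle\cdot,\cdot\rangle$ are Euclidean, and $\|\cdot\|$ is the operator norm of a real-linear map.

In §1 we fix the definitions and give a criterion for completeness. In §2 we state the Carathéodory-type lemma and derive both parts of the Theorem from it. The lemma is proved in §3, and the two corollaries in §4.

### Table of Contents

0\. Introduction.

1\. Kobayashi distance on almost-complex domains.

2\. Complete hyperbolicity of small balls in $(\mathbb R^4,J)$.

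3\. Proof of the Carathéodory-type lemma.

4\. Corollaries.

References

## 1. Kobayashi distance on almost-complex domains

Let $Y\subset\mathbb R^{2n}$ be a domain with a structure $J$ of class $C^{1,\alpha}$. A *$J$-disk* in $Y$ is a $C^1$ map $u:\Delta\to Y$ with $du\circ i=J(u)\circ du$. The Kobayashi–Royden pseudonorm is
$$F_Y(x,v)=\inf\{\,t>0:\ u(0)=x,\ du(0)(t)=v\ \text{ for some $J$-disk $u$ in $Y$}\,\}.$$
The Kobayashi pseudodistance $k_Y$ is the infimum of the $F_Y$-lengths of paths. (For the equivalent definition by chains of disks see [Kr] and [D-I], §1.) The domain is *complete hyperbolic* if $k_Y$ is a complete distance.

We use the following standard facts.

**(A)** $J$-disks are of class $C^{2,\alpha}$. Hence a non-singular $J$-complex curve is a $C^{2,\alpha}$ submanifold. See [N-W], [Sk], or [I-R], §1.d.

**(B)** $F_Y$ is finite and upper semicontinuous. In particular it is locally bounded, so $k_Y(x,y)\to0$ as $y\to x$. See [N-W] for the existence of disks, and [I-R], §1.a and Appendix 2.

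The next criterion is a variant of Lemma 1.1 of [I-R].

**Lemma 1.1.** *Let $H:Y\to\mathbb R^N$ be an injective proper $C^1$ map. Suppose that there is a constant $K$ with $\|d(H\circ u)(0)\|\le K$ for all $J$-disks $u$ in $Y$. Then $(Y,J)$ is complete hyperbolic.*

**Proof.** The hypothesis gives $|dH_x(v)|\le K F_Y(x,v)$. Integrating along paths, we get
$$|H(x)-H(y)|\le K\,k_Y(x,y).$$
So $k_Y$ is a distance, and $H$ is bounded on any $k_Y$-Cauchy sequence. Since $H$ is proper, such a sequence has a subsequence converging in $Y$ in the usual topology. By (B) this subsequence converges for $k_Y$, and hence so does the whole sequence. $\square$

## 2. Complete hyperbolicity of small balls in $(\mathbb R^4,J)$

Choose linear coordinates $x=(z,w)\in\mathbb C^2$ with $J(0)=J_{st}$ and $T_0C=\{w=0\}$. By (A), the curve $C$ is locally a graph $w=\varphi(z)$ with $\varphi\in C^{2,\alpha}$, $\varphi(0)=0$ and $d\varphi(0)=0$. Take $w-\varphi(z)$ as the new coordinate $w$. The structure remains of class $C^{1,\alpha}$, and still $J(0)=J_{st}$.

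The neighborhoods $U_j$ will be the balls of radii $t_j\to0$ in these coordinates. Dilating the ball of radius $t$ to the unit ball $B$ replaces $J(x)$ by $J(tx)$, whose Lipschitz constant is $O(t)$. It is therefore enough to treat $B$ and $B\setminus C$ when $J\in C^{1,\alpha}(\bar B)$ and
$$C=\{w=0\},\qquad J(0)=J_{st},\qquad \|J(x)-J(x')\|\le\varepsilon|x-x'|,\qquad \varepsilon=10^{-8}.\tag{2.1}$$

All the analysis rests on the following Carathéodory-type lemma, proved in §3. Here $\bar\partial=\partial/\partial\bar\zeta$.

**Lemma 2.1.** *Let $g$ be a complex-valued $C^1$ function near $\bar\Delta$. Suppose that $|\bar\partial g(\zeta)|\le m(|\zeta|)$ on $\bar\Delta$, where $m$ is continuous on $[0,1]$ and $\int_0^1m(t)\,dt/t<\infty$. Then*
$$\operatorname{Re}g(0)+\tfrac12\|d(\operatorname{Re}g)(0)\|\le\max_{\bar\Delta}\operatorname{Re}g+4\int_0^1\frac{m(t)}{t}\,dt.\tag{2.2}$$

**Remark.** We shall always estimate $\bar\partial g$ in the same way. For a real-linear form $\lambda:\mathbb R^4\to\mathbb C$ put
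$$\lambda_x=\lambda-i\,\lambda\circ J(x).$$
Then $\lambda_x\circ J(x)=i\lambda_x$, so $\lambda_{u(\zeta)}\circ du(\zeta)$ is complex-linear for every $J$-disk $u$. A complex-linear term in $dg$ contributes nothing to $\bar\partial g$. Thus, for any complex-valued function $b$,
$$dg=b\,\lambda_u\circ du+E\quad\Longrightarrow\quad|\bar\partial g|\le\|E\|.\tag{2.3}$$

Put $\rho(x)=1-|x|^2$. For a $J$-disk $u$ in $B$ define the continuous function
$$N_u=\max\Big\{\frac{\|du\|}{\sqrt{\rho(u)}},\ \|d\log\rho(u)\|\Big\}.$$

**Corollary 2.2.** *Every $J$-disk $u$ in $B$ satisfies*
$$(1-|\zeta|)\,N_u(\zeta)\le10,\qquad\zeta\in\Delta.\tag{2.4}$$
*Consequently $(B,J)$ is complete hyperbolic.*

**Proof.** Replacing $u(\zeta)$ by $u(t\zeta)$ and letting $t\uparrow1$, we may assume that $u$ is defined near $\bar\Delta$. Suppose that (2.4) fails.

*Step 1. Reparametrization.* This is the usual rescaling at a maximum point, as in [Br] and [Z]. Let $\zeta_0$ maximize $(1-|\zeta|)N_u(\zeta)$ on $\bar\Delta$, and put $r=5/N_u(\zeta_0)$. The maximum exceeds $10$, so $r<(1-|\zeta_0|)/2$. Hence $N_u\le2N_u(\zeta_0)$ on the disk $|\zeta-\zeta_0|\le r$. After replacing $u(\zeta)$ by $u(\zeta_0+r\zeta)$ we have
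$$N_u(0)=5,\qquad N_u\le10\ \text{ on }\bar\Delta.$$
Write $p=u(0)$, $\delta=\rho(p)$ and $S=\max_{\bar\Delta}\|du\|$. The bound $\|d\log\rho(u)\|\le10$ gives $\rho(u)\le e^{10}\delta$ on $\bar\Delta$. The bound $\|du\|^2\le100\rho(u)$ then gives
$$S^2\le100\,e^{10}\delta.$$

*Step 2. Linear functions.* Let $a\in\mathbb R^4$ be a unit vector. Put $\lambda=\langle a,\cdot\rangle$ and $g=\lambda_p(u)$. Then $\operatorname{Re}g=\langle a,u\rangle\le1$ and
$$dg=\lambda_u\circ du+(\lambda_p-\lambda_u)\circ du.$$
By (2.3) and (2.1), $|\bar\partial g|\le\varepsilon|u-p|\,\|du\|\le\varepsilon S^2|\zeta|$. Let $v=du(0)(\tau)$ with $|\tau|=1$. Lemma 2.1 gives $\langle a,p+v/2\rangle\le1+4\varepsilon S^2$. Since $a$ is arbitrary and $400e^{10}\varepsilon<1/3$, we obtain
$$|p+v/2|\le1+\delta/3.$$

Changing the sign of $\tau$ if necessary, assume that $\langle p,v\rangle\ge0$. Square the last inequality, and use $|p|^2=1-\delta$ and $(1+\delta/3)^2\le1+\delta$. This yields
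$$|\langle p,v\rangle|+\tfrac14|v|^2\le2\delta.$$
So $|v|/\sqrt\delta\le\sqrt8$ and $|d(\log\rho)_p(v)|=2|\langle p,v\rangle|/\delta\le4$, for every $\tau$. Therefore $N_u(0)\le4$, which contradicts $N_u(0)=5$. This proves (2.4).

Since $\rho\le1$, the estimate (2.4) at $\zeta=0$ shows that Lemma 1.1 applies to $H=(x,\log\rho)$. $\square$

The first quantity in $N_u$ together with the second is comparable to the Cayley–Klein metric of $B$. A sharp comparison with that metric for conformal harmonic disks is due to Forstnerič and Kalaj [F-K]. For smoother $J$, an estimate of the form (2.4) is in [G-S].

**Corollary 2.3.** *$(B\setminus C,J)$ is complete hyperbolic.*

**Proof.** Below, $K$ denotes various constants depending only on $J$ and $\alpha$.

*Step 1. A defining function.* Take $\lambda(z,w)=w/8$ and put
$$f(x)=\lambda_x(0,w),\qquad x=(z,w).$$
Then $f\in C^{1,\alpha}(\bar B)$. Since $\lambda_0=2\lambda$ and $\|\lambda_x-\lambda_0\|\le\varepsilon/8$, we have
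$$|w|/5\le|f(x)|\le|w|/3.\tag{2.5}$$

Write $df_x=\lambda_x+\beta_x$. The form $\beta$ is of class $C^\alpha$ on $\bar B$. Differentiating $f$ in the direction $v=(v',v'')$ gives
$$\beta_x(v)=-i\lambda\big(dJ_x(v)\,(0,w)\big)+i\lambda\big(J(z,w)\,(v',0)\big).$$
Because $C$ is $J$-complex, $\lambda\big(J(z,0)(v',0)\big)=0$. So by (2.1) each of the two terms is at most $\varepsilon|w||v|/8$ in absolute value, and $\|\beta\|\le|f|$ by (2.5).

On $B\setminus C$ put $\theta=\beta/f$, so that $\|\theta\|\le1$. The identity
$$f(p)\,(\theta_x-\theta_p)=\beta_x-\beta_p+\big(f(p)-f(x)\big)\,\theta_x$$
shows that, for $x,p\in B\setminus C$,
$$\|\theta_x-\theta_p\|\le K\min\Big\{1,\ \frac{|x-p|^\alpha}{|f(p)|}\Big\}.\tag{2.6}$$

*Step 2. The logarithm.* We claim that every $J$-disk $u$ in $B\setminus C$ satisfies
$$\big\|d\big(\log|f(u)|\big)(0)\big\|\le K\log\frac1{|f(u(0))|}.\tag{2.7}$$
We may replace $u(\zeta)$ by $u(\zeta/2)$, which only changes $K$ by a factor of $2$. Then $u$ is defined on $2\Delta$, and $\|du\|\le10$ on $\bar\Delta$ by (2.4).

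Write $p=u(0)$ and $s=|f(p)|<1/3$. The function $f(u)$ has no zeros on $2\Delta$, so it has a logarithm there. Put
$$g=\log f(u)-\theta_p(u),$$
where the fixed linear form $\theta_p$ is evaluated on the vector $u(\zeta)$. Since $|\theta_p(u)|\le1$ and $|f|<1/3$, we have $\operatorname{Re}g\le0$ and $\operatorname{Re}g(0)\ge\log s-1$. Moreover,
$$dg=\frac1{f(u)}\,\lambda_u\circ du+(\theta_u-\theta_p)\circ du.$$

By (2.3) and (2.6), $|\bar\partial g(\zeta)|\le K\min\{1,|\zeta|^\alpha/s\}$. Splitting the integral at $t=s^{1/\alpha}$, we find
$$\int_0^1\min\Big\{1,\frac{t^\alpha}{s}\Big\}\frac{dt}{t}=\frac1\alpha\Big(1+\log\frac1s\Big).$$
Lemma 2.1 therefore gives $\|d(\operatorname{Re}g)(0)\|\le K(1+\log\frac1s)$. The differentials of $\operatorname{Re}g$ and $\log|f(u)|$ differ by at most $\|\theta_p\circ du\|\le10$. As $\log\frac1s>1$, this proves (2.7).

Now consider the map
$$H=\Big(x,\ \log\rho,\ \log\log\frac1{|f|}\Big)$$
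on $B\setminus C$. It is injective and of class $C^1$, and it is proper by (2.5). By (2.4) and (2.7) it satisfies the hypothesis of Lemma 1.1. $\square$

Corollaries 2.2 and 2.3 are statements 1) and 2) of the Theorem.

## 3. Proof of the Carathéodory-type lemma

**Proof.** The convergence of $\int_0^1 m(t)\,dt/t$ forces $m(0)=0$. Thus $\bar\partial g(0)=0$ and
$$g(\zeta)=g(0)+c\,\zeta+o(|\zeta|),\qquad |c|=\|d(\operatorname{Re}g)(0)\|.$$
After a rotation of $\zeta$ we may assume that $c\ge0$. Put
$$P(\zeta)=\frac{(1+\zeta)^2}{2\zeta^2}=\frac1{2\zeta^2}+\frac1\zeta+\frac12 .$$
Stokes' formula on the annulus $r<|\zeta|<1$, with area element $dA$, reads
$$\frac1{2\pi i}\int_{|\zeta|=r}gP\,d\zeta=\frac1{2\pi i}\int_{|\zeta|=1}gP\,d\zeta-\frac1\pi\iint_{r<|\zeta|<1}P\,\bar\partial g\;dA.\tag{3.1}$$

As $r\to0$, the left-hand side tends to the residue of $(g(0)+c\zeta)P$ at the origin, which is $g(0)+c/2$.

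On the unit circle $\zeta=e^{i\phi}$ we have
$$\frac{P\,d\zeta}{2\pi i}=(1+\cos\phi)\,\frac{d\phi}{2\pi}.$$
This is a probability measure, so the first term on the right of (3.1) has real part at most $\max_{\bar\Delta}\operatorname{Re}g$.

Finally, $|P|\le2/|\zeta|^2$, so the last term of (3.1) is at most $4\int_0^1m(t)\,dt/t$ in absolute value. Taking real parts in (3.1) and letting $r\to0$, we get (2.2). $\square$

## 4. Corollaries

**Proof of Corollary 1.** Repeat §2 with $z\in\mathbb C^{n-1}$ and $a\in\mathbb R^{2n}$. The dimension was used only to obtain the $C^{2,\alpha}$ regularity of $C$ from (A), and this is now a hypothesis. $\square$

**Proof of Corollary 2.** For each $l=1,\dots,m$, section 2 provides an arbitrarily small neighborhood $U^l$ of $0$ and a map $H_l$ on $U^l\setminus C_l$ which satisfies the hypotheses of Lemma 1.1. Let $U$ be the component of $\bigcap_l U^l$ containing $0$, and put $Y=U\setminus\bigcup_l C_l$.

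The set $Y$ is connected, because the curves have real codimension two. It is also relatively closed in $\bigcap_l(U^l\setminus C_l)$. Hence $(H_1,\dots,H_m)$ is proper on $Y$, and Lemma 1.1 applies to this map. $\square$
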